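\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{On the exponent of the generalized Tur\'an number\\ of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,F,H)$ be the largest number of copies of $F$ in an $n$-vertex graph with no copy of $H$. Janzer, Longbrake and Yepremyan conjectured that $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$ when $s<a\le b$ and $t$ is large, and proved this for $s\in\{2,3\}$. For larger $s$ and $a\ge 2s$, the best known lower bound was $\Omega(n^3)$. We show that the conjectured exponent is correct up to an absolute constant factor: $\ex(n,K_{a,b},K_{s,t})=n^{\Theta(s)}$ for all $s<a\le b$ and $t\ge 200(a+b)$. The lower bound holds even for counting cliques.

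We also prove the bound $\Omega(n^{\lfloor\sqrt s\rfloor+1})$ for large $t$, which is better for moderate $s$. Finally, we show that $\ex(n,K_{4,4},K_{3,5})=\Theta(n^3)$, the last open case with $s\le 3$.
\end{abstract}

\section{Introduction}

How many copies of a graph $F$ can an $n$-vertex graph contain if it has no subgraph isomorphic to $H$? The maximum is the \emph{generalized Tur\'an number} $\ex(n,F,H)$. For $F=K_2$ this is the classical Tur\'an problem, and the general question was first studied systematically by Alon and Shikhelman \cite{AS}.

We consider the case $F=K_{a,b}$ and $H=K_{s,t}$, with $a\le b$ and $2\le s\le t$. If $a\le s$ and $t$ is large, the order of magnitude is known; see \cite{JLY} for an account. What remains is the range $s<a\le b<t$. Here every $s$-set of vertices has fewer than $t$ common neighbours, so it lies on one side of only boundedly many copies of $K_{a,b}$. Hence
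\begin{equation}\label{eq:upper}
\ex(n,K_{a,b},K_{s,t})=O(n^s).
\end{equation}
Janzer, Longbrake and Yepremyan \cite{JLY} showed that \eqref{eq:upper} is tight for $s\in\{2,3\}$ and large $t$, and conjectured that the same is true for every $s$.

\begin{conjecture}[\cite{JLY}]\label{conj}
If $s<a\le b$ and $t$ is sufficiently large, then $\ex(n,K_{a,b},K_{s,t})=\Theta(n^s)$.
\end{conjecture}

Related work has concentrated on how large $t$ must be when $s\le 3$. The case $s=2$ was obtained independently by Pohoata, Tidor and Yu \cite{PTY}, with the optimal threshold $t=b+1$; see also Taranchuk \cite{Tar}. For $s=3$, Hou, Hu and Wang \cite{HHW} reached $t=b+1$ for even $b\ge 6$, and Wang, Yang and Zhou \cite{WYZ} did so for all $b\ge5$.

Much less is known for $s\ge4$. A $K_{3,t}$-free graph is $K_{s,t}$-free, so the results above give $\Omega(n^3)$. Ma, Yuan and Zhang \cite{MYZ} proved the bound $\Omega(n^{a+b-ab/s})$ for large $t$, but this says nothing once $a\ge 2s$. To our knowledge, it was open whether there is a lower bound for all $a$ and $b$ whose exponent tends to infinity with $s$. Our main result gives an exponent linear in $s$.

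\begin{theorem}\label{thm:main}
If $2\le s<a\le b$ and $t\ge200(a+b)$, then
\[
\ex(n,K_{a,b},K_{s,t})=\Omega\big(n^{s/10^4}\big).
\]
\end{theorem}

Together with \eqref{eq:upper}, this determines the exponent up to a factor which depends on none of $s,a,b,t$. Theorem \ref{thm:main} follows from the case $m=a+b$ of a stronger statement about cliques.

\begin{theorem}\label{thm:cliques}
If $2\le s\le m$ and $t\ge 200m$, then $\ex(n,K_m,K_{s,t})=\Omega(n^{s/10^4})$.
\end{theorem}

For $m\ge s+2$, Alon and Shikhelman \cite{AS} proved that $\ex(n,K_m,K_{s,t})=O(n^{(s+1)/2})$. Zhang and Ge \cite{ZG} showed that this is tight for $s=2$ and $t\ge 2m-3$, and asked about larger $s$. By Theorem \ref{thm:cliques}, this exponent too is correct up to an absolute constant factor when $t\ge 200m$.

The constant in Theorem \ref{thm:main} is small. A different construction does better for $s$ up to about $10^8$, and improves on $\Omega(n^3)$ for every $s\ge9$.

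\begin{theorem}\label{thm:sqrt}
If $4\le s<a\le b$ and $t$ is sufficiently large, then $\ex(n,K_{a,b},K_{s,t})=\Omega(n^{\lfloor\sqrt s\rfloor+1})$.
\end{theorem}

Our last result settles the case left open in \cite{WYZ}.

\begin{theorem}\label{thm:44}
We have $\ex(n,K_{4,4},K_{3,5})=\Theta(n^3)$.
\end{theorem}

With \cite{PTY,WYZ}, this shows that for $s\in\{2,3\}$ the bound \eqref{eq:upper} is tight in the whole range $s<a\le b<t$. We do not prove or disprove Conjecture \ref{conj} for any $s\ge4$.

Section \ref{sec:overview} outlines the main construction, and Section \ref{sec:prelim} lists the tools we need. Theorems \ref{thm:cliques}, \ref{thm:sqrt} and \ref{thm:44} are proved in Sections \ref{sec:main}, \ref{sec:sqrt} and \ref{sec:44}, respectively. Implied constants may depend on all parameters other than $n$, $q$ and $Q$.

\section{Proof overview}\label{sec:overview}

The constructions in \cite{JLY,PTY,HHW,WYZ} are point--hyperplane incidence graphs, and an obstacle to using these for $s\ge4$ is described in \cite{JLY}. Our proof of Theorem \ref{thm:cliques} uses no geometry.

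A random graph $\Gamma$ on about $Q$ vertices with edge probability a little below $Q^{-1/\ell}$ has no $K_{\ell,C\ell}$ for a suitable constant $C$, and has roughly $Q^{N-N^2/(2\ell)}$ copies of $K_N$. This is a large number if $N$ is close to $\ell$, and it is useless if $N>2\ell$. We will reduce our problem, in which $m/s$ is arbitrarily large, to the favourable case $\ell\approx0.98N$.

The vertices of our graph $G$ will be certain subsets of $V(\Gamma)$ of size $N/\rho$, called \emph{pieces}, where $\rho=\Theta(s)$. Two pieces are adjacent if their union is a clique of $\Gamma$. Pieces may overlap, so one $N$-clique can contain $m$ pieces however large $m$ is. There are $n\approx Q^{N/\rho}$ pieces and $Q^{\Omega(N)}$ cliques, so we can hope for $n^{\Omega(\rho)}$ copies of $K_m$ in $G$.

To make $G$ free of $K_{s,t}$, we need any $s$ pieces to cover at least $\ell$ vertices of $\Gamma$. This fails if all pieces are allowed, since two pieces may differ in a single vertex. So most pieces have to be discarded. We cannot discard them independently, because an $N$-clique would then have to survive $m$ independent trials, and the loss would grow with $m$. Instead we apply random tests to the \emph{intersections} of the $m$ pieces of a clique. A typical test is shared by a fraction $1/(200\rho)$ of these pieces, and the total loss is a factor of at most $Q^{N/4}$ for every $m$.

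It remains to show that the surviving pieces have large unions. A first moment argument shows that a family of such pieces covers at least as many vertices as the total weight of the tests it has passed. Group the pieces according to their restrictions to a random intersection. The first moment bound says that the number of groups falls only by a bounded factor as the intersection shrinks. We show that if there were few groups to begin with, then they would merge faster than this allows.

Defining a code by constraints on overlapping sets of coordinates goes back to Tanner \cite{Tan}. The covering property we need is a form of list recovery, which Hemenway and Wootters \cite{HW} studied for Tanner codes on expanders. The count of merging groups is the one familiar from Bor\r{u}vka's algorithm. We use no results from these sources.

\section{Preliminaries}\label{sec:prelim}

A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. A function on sets is \emph{decreasing} if its value cannot go up when an element is added.

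\begin{lemma}[Harris \cite{Har}]\label{lem:harris}
If $R$ is a $p$-random subset and $f,g$ are decreasing functions, then $\EE[f(R)g(R)]\ge\EE[f(R)]\,\EE[g(R)]$.
\end{lemma}

The next inequality is also standard (see \cite[Chapter 2]{Gri}), and we include its short proof.

\begin{lemma}\label{lem:power}
Let $\mathcal D$ be a family of subsets of a finite set which is closed under taking subsets. Let $R_1,R_2,\dots$ be independent $p$-random subsets, and put $\alpha_k=\PP(R_1\cup\dots\cup R_k\in\mathcal D)$. Then $\alpha_l\le\alpha_k^{l/k}$ for all $l\ge k\ge1$.
\end{lemma}

\begin{proof}
Use induction on the size of the ground set, the empty case being trivial. Put $y=(1-p)^k$ and $\gamma=l/k$. Let $A\ge B$ be the probabilities that $R_1\cup\dots\cup R_k\in\mathcal D$ given that a fixed element is absent from, respectively present in, this union. Then $\alpha_k=B+y(A-B)$, and $\alpha_l\le y^\gamma A^\gamma+(1-y^\gamma)B^\gamma$ by induction. Convexity of $x^\gamma$ gives $(yA)^\gamma-(yB)^\gamma\le(B+y(A-B))^\gamma-B^\gamma$, so $\alpha_l\le\alpha_k^\gamma$.
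\end{proof}

For Theorem \ref{thm:sqrt} we need two facts from the random algebraic method of Bukh \cite{Buk}. We take them in the forms given in \cite[Section 3]{JLY}.

\begin{lemma}[Bukh and Conlon \cite{BC}]\label{lem:BC}
For every $d$ there is $t_0$ with the following property. If $q$ is a sufficiently large prime power and $r\le d$, then any $r$ polynomials of degree at most $d$ have either fewer than $t_0$ or at least $q/2$ common zeros in $\FF_q^r$.
\end{lemma}

\begin{lemma}[Conlon \cite{Con}]\label{lem:indep}
If $q>\binom{d+1}{2}$, then the values of a uniformly random polynomial of degree at most $d$ at any $d+1$ distinct points of $\FF_q^r$ are independent and uniform.
\end{lemma}

For Theorem \ref{thm:44} we use a standard consequence of the Lang--Weil estimate \cite{LW}.

\begin{lemma}\label{lem:LW}
Let $f_1,\dots,f_k,h$ be polynomials of bounded degree in a bounded number $r$ of variables over $\FF_q$, where $q$ is large. Suppose that $P\in\FF_q^r$ is a common zero of the $f_i$ at which their Jacobian has rank $k$, and that $h(P)\ne0$. Then the $f_i$ have $\Omega(q^{r-k})$ common zeros in $\FF_q^r$ at which $h\neq0$.
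\end{lemma}

\begin{proof}
Over the algebraic closure, the smooth point $P$ lies on a unique component of the zero set. This component has dimension $r-k$ and bounded degree, and by uniqueness it is defined over $\FF_q$. By \cite{LW} it has $(1+o(1))q^{r-k}$ rational points. As $h$ does not vanish identically on it, only $O(q^{r-k-1})$ of these are zeros of $h$.
\end{proof}

\section{A construction of $K_{s,t}$-free graphs with many cliques}\label{sec:main}

Fix integers $\rho,m\ge2$, and let $Q$ be a large integer. Put $U=[\rho]^m$ and $N=|U|$. For $u\in U$ and $J\subseteq[m]$, define
\[
I(u)=\{i\in[m]:u_i=1\},\qquad U_J=\{u\in U: J\subseteq I(u)\}.
\]
If $u$ is uniform in $U$, then $I(u)$ is a $(1/\rho)$-random subset of $[m]$. The sets $U_J$ are distinct, and they shrink as $J$ grows.

A \emph{$J$-word} is a function $x:U_J\to[Q]$. We identify it with its graph, which is a subset of $V=U\times[Q]$. For $J'\supseteq J$, we write $x|_{J'}$ for the restriction of $x$ to $U_{J'}$. A \emph{full word} is an $\emptyset$-word, and a \emph{piece of type $i$} is an $\{i\}$-word. The pieces of a full word $z$ are $z|_{\{1\}},\dots,z|_{\{m\}}$. For a family $\cF$ of pieces, $\bigcup\cF\subseteq V$ denotes their union.

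\begin{lemma}\label{lem:key}
Let $L$ be a positive integer, and let $Q$ be sufficiently large in terms of $\rho,m,L$. There is a set $Z$ of at least $\frac12Q^{3N/4}$ full words with the following property. Let $\cX$ be the set of all pieces of words in $Z$. If $\cF\subseteq\cX$ has at most $L$ members, and these are of $\tau$ different types, then
\[
\Big|\bigcup\cF\Big|\ge\frac{N|\cF|}{8(200\rho+\tau)}.
\]
\end{lemma}

We first deduce Theorem \ref{thm:cliques} from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
If $s<10^4$, take a disjoint union of copies of $K_m$. So assume that $s\ge10^4$, and put $\rho=\lfloor s/1600\rfloor\ge6$. Apply Lemma \ref{lem:key} with $L=200m$ and $Q=\lfloor(n/m)^{\rho/N}\rfloor$. Then $|\cX|\le mQ^{N/\rho}\le n$.

\begin{claim}\label{cl:cover}
Any $s$ members of $\cX$ cover at least $0.98N$ elements of $V$, and any $200m$ members cover more than $22N$.
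\end{claim}

\begin{proof}
Take $s$ members, of $\tau$ different types. If $\tau\ge4\rho$, then their domains already cover $(1-(1-1/\rho)^\tau)N\ge(1-e^{-4})N>0.98N$ elements of $U$. If $\tau<4\rho$, then Lemma \ref{lem:key} gives at least $1600N/(8\cdot204)>0.98N$. For $200m$ members, we use $\tau\le m$ and $200\rho\le m/8$ to get at least $200N/9>22N$.
\end{proof}

Put $\ell=\lceil0.98N\rceil$. Let $\Gamma$ be the random graph on $V$ with edge probability $Q^{-1.1/N}$. The probability that $\Gamma$ contains $K_{\ell,20N}$ is
\[
O(Q^{\ell+20N-22\ell})=O(Q^{-0.58N}).
\]
Each $z\in Z$ is an $N$-subset of $V$, so it spans a clique with probability at least $Q^{-0.55N}$. The probability that $z$ spans a clique and $\Gamma$ is $K_{\ell,20N}$-free is therefore at least $\frac12Q^{-0.55N}$. Hence we can fix a $K_{\ell,20N}$-free graph $\Gamma$ in which at least $\frac14Q^{0.2N}$ words of $Z$ span cliques.

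Let $G$ be the graph on $\cX$ in which distinct $x,y$ are adjacent if $x\cup y$ is a clique of $\Gamma$. Suppose that $x_1,\dots,x_s$ have distinct common neighbours $y_1,\dots,y_{200m}$. By Claim \ref{cl:cover}, there is a set $W\subseteq\bigcup_i x_i$ of size $\ell$, and $\bigcup_j y_j$ has more than $20N$ elements outside $W$. Each of these is adjacent in $\Gamma$ to all of $W$, which is a contradiction. Thus $G$ is $K_{s,200m}$-free.

If $z\in Z$ spans a clique of $\Gamma$, then its pieces form a copy of $K_m$ in $G$. This copy determines $z(u)$ unless $I(u)=\emptyset$, and there are $(1-1/\rho)^mN<0.01N$ such $u$. So $G$ has at least
\[
\tfrac14Q^{0.19N}=\Omega(n^{0.19\rho})
\]
copies of $K_m$. Since $\rho\ge6$, we have $0.19\rho\ge0.19\cdot\frac67\cdot\frac{s}{1600}>s/10^4$. Adding isolated vertices completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Put $p=1/(200\rho)$ and $\mu(J)=p^{|J|}(1-p)^{m-|J|}$. For nonempty $J$, give every $J$-word the \emph{weight} $N\mu(J)/4$. We write $w(\cdot)$ for the total weight of a set of words. The \emph{traces} of an $I$-word $x$ are its restrictions $x|_J$, where $J\supseteq I$ and $J\ne\emptyset$. Let $\tr x$ be the set of traces of $x$, and let $\tr\cF=\bigcup_{x\in\cF}\tr x$.

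\begin{claim}\label{cl:code}
There is a set $Z$ of at least $\frac12Q^{3N/4}$ full words whose set of pieces $\cX$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\cF\subseteq\cX$ and $|\cF|\le L$, then $|\bigcup\cF|\ge w(\tr\cF)$.
\item[(b)] If $x,x'\in\cX$ have the same type, then $|x'\setminus x|\ge w(\tr x'\setminus\tr x)$.
\end{enumerate}
\end{claim}

\begin{proof}
Select each $J$-word with $J\ne\emptyset$ independently, with probability $Q^{-N\mu(J)/4}$. Call a word \emph{valid} if all its traces are selected. A full word is valid with probability at least $Q^{-N/4}$. Call a full word $z$ \emph{good} if it is valid and every family $\cF$ of at most $L$ valid pieces satisfies
\begin{equation}\label{eq:good}
\Big|\bigcup\cF\setminus z\Big|\ge w(\tr\cF\setminus\tr z).
\end{equation}

Fix $z$ and condition on it being valid. The right side of \eqref{eq:good} takes values in a finite set which does not depend on $Q$. So there is $\eta>0$, independent of $Q$, such that whenever \eqref{eq:good} fails, it fails by at least $\eta$. For each $j\le LN$, there are $O(Q^j)$ families of at most $L$ pieces with $|\bigcup\cF\setminus z|=j$. Indeed, once these $j$ elements are chosen, each piece is a subset of a set of bounded size. If such a family violates \eqref{eq:good}, then the conditional probability that all its members are valid is
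\[
Q^{-w(\tr\cF\setminus\tr z)}\le Q^{-j-\eta}.
\]
Thus $z$ is good with conditional probability $1-O(Q^{-\eta})$. Hence for some outcome the set $Z$ of good words has size at least $\frac12Q^{3N/4}$. All members of $\cX$ are then valid.

For (b), choose $z\in Z$ having $x$ as a piece, and apply \eqref{eq:good} to $\cF=\{x'\}$.

For (a), take any $z\in Z$, and let $\mathcal A$ be the family of nonempty sets $J$ with $z|_J\in\tr\cF$. This family is closed under taking supersets. If $I(u)\in\mathcal A$, then $(u,z(u))\in\bigcup\cF$, because $u\in U_{I(u)}$. As $p\le1/\rho$, taking $u$ uniform in $U$ gives
\[
\Big|\bigcup\cF\cap z\Big|\ge N\,\PP(I(u)\in\mathcal A)\ge N\sum_{J\in\mathcal A}\mu(J)\ge w(\tr\cF\cap\tr z).
\]
Adding this to \eqref{eq:good} proves (a).
\end{proof}

Fix such a set $Z$. We first study pieces of a single type $i$. Let $R_1,R_2,\dots$ be independent $p$-random subsets of $[m]\setminus\{i\}$, and put
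\[
J_k=\{i\}\cup R_1\cup\dots\cup R_k.
\]
For a family $\cF$ of pieces of type $i$ and a set $J\ni i$, partition $\cF$ into \emph{$J$-classes} according to the value of $x|_J$. Let $\nu_J(\cF)$ be the number of classes, and put $g_k(\cF)=\EE[\nu_{J_k}(\cF)]$. The partition becomes coarser as $J$ grows, so $\nu_J(\cF)$ is decreasing in $J$.

The set $J_{200}$ contains each element other than $i$ independently with probability at most $200p=1/\rho$. So for $u$ uniform in $U_{\{i\}}$, we can couple the two sets so that $J_{200}\subseteq I(u)$. The members of $\cF$ take at most $\nu_{I(u)}(\cF)$ different values at $u$. Therefore
\[
\Big|\bigcup\cF\Big|\le\frac N\rho\,g_{200}(\cF),
\qquad\text{while}\qquad
w(\tr\cF)=\frac{Np}{4}\,g_1(\cF)=\frac{N}{800\rho}\,g_1(\cF).
\]
By (a), every family $\cF\subseteq\cX$ of at most $L$ pieces of type $i$ satisfies
\begin{equation}\label{eq:slow}
g_{200}(\cF)\ge g_1(\cF)/800.
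\end{equation}

\begin{claim}\label{cl:pairs}
If $x,x'\in\cX$ are distinct pieces of type $i$ and $1\le k\le200$, then
\[
\PP\big(x|_{J_k}\ne x'|_{J_k}\big)\ge800^{-k/199}.
\]
\end{claim}

\begin{proof}
Call this probability $\alpha_k$. It is positive, since $J_k=\{i\}$ with positive probability. If $x(u)\ne x'(u)$, then $x|_{I(u)}\ne x'|_{I(u)}$, so the coupling above gives $|x'\setminus x|\le N\alpha_{200}/\rho$. Also $w(\tr x'\setminus\tr x)=N\alpha_1/(800\rho)$. Hence $\alpha_{200}\ge\alpha_1/800$ by (b).

The event $x|_J\ne x'|_J$ is decreasing in $J$, so two applications of Lemma \ref{lem:power} give
\[
\alpha_k^{200/k}\ge\alpha_{200}\ge\alpha_1/800\ge\alpha_k^{1/k}/800.
\]
Rearranging proves the claim.
\end{proof}

The next claim is the main step.

\begin{claim}\label{cl:merge}
Every family $\cF\subseteq\cX$ of at most $L$ pieces of type $i$ satisfies $g_1(\cF)\ge|\cF|/2$.
\end{claim}

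\begin{proof}
Let $\cF$ be a minimal counterexample. For each $x\in\cF$, the probability that $x$ is alone in its $J_1$-class equals $g_1(\cF)-g_1(\cF\setminus\{x\})$. By minimality, this is less than $1/2$.

Fix $1\le k\le199$. Put $J=\{i\}\cup R_{k+1}$, which is distributed like $J_1$ and is independent of $J_k$. If $x$ is not alone in its $J$-class, choose another member $x^*$ of that class, by a rule depending only on $x$ and $J$. Let $C(x)$ be the $J_k$-class of $x$. Call $x$ \emph{active} if $x^*$ is defined and $x^*\notin C(x)$.

The $J_{k+1}$-classes are unions of $J_k$-classes and also unions of $J$-classes. So a $J_k$-class with an active member merges with at least one other $J_k$-class. The number of $J_k$-classes with an active member is at least $\sum_x\mathbf 1[x\text{ active}]/|C(x)|$. Therefore
\[
\nu_{J_{k+1}}(\cF)\le\nu_{J_k}(\cF)-\frac12\sum_{x\in\cF}\frac{\mathbf 1[x\text{ active}]}{|C(x)|}.
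\]

Fix $x$, and condition on a value of $J$ for which $x^*$ is defined. Both $\mathbf 1[x^*\notin C(x)]$ and $1/|C(x)|$ are decreasing functions of $J_k$. By Lemma \ref{lem:harris} and Claim \ref{cl:pairs}, the conditional expectation of their product is at least $800^{-k/199}\,\EE[1/|C(x)|]$. The piece $x^*$ is defined with probability at least $1/2$, and $\sum_x\EE[1/|C(x)|]=g_k(\cF)$. It follows that
\[
g_{k+1}(\cF)\le\Big(1-\tfrac14\cdot800^{-k/199}\Big)g_k(\cF).
\]
Since $800^{1/199}<1.0342$, we have
\[
\sum_{k=1}^{199}800^{-k/199}=\frac{1-1/800}{800^{1/199}-1}>29.
\]
Thus $g_{200}(\cF)\le e^{-29/4}g_1(\cF)<g_1(\cF)/800$, contradicting \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\cF\subseteq\cX$ have at most $L$ members. Let $T$ be the set of their types, so that $|T|=\tau$, and let $\cF_i$ consist of the members of type $i$. If $J$ meets $T$, then the number of $J$-words in $\tr\cF$ is at least
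\[
\max_{i\in J\cap T}\nu_J(\cF_i)\ge\sum_{i\in J\cap T}\frac{\nu_J(\cF_i)}{|J\cap T|}.
\]
Let $R$ be a $p$-random subset of $[m]$. By (a),
\[
\Big|\bigcup\cF\Big|\ge w(\tr\cF)\ge\frac{Np}{4}\sum_{i\in T}\EE\Big[\frac{\nu_R(\cF_i)}{|R\cap T|}\;\Big|\;i\in R\Big].
\]
Given that $i\in R$, both $\nu_R(\cF_i)$ and $1/|R\cap T|$ are decreasing in $R$. The first has mean at least $|\cF_i|/2$ by Claim \ref{cl:merge}. The second has mean at least $1/(1+p\tau)$ by Jensen's inequality. Lemma \ref{lem:harris} now gives
\[
\Big|\bigcup\cF\Big|\ge\frac{Np\,|\cF|}{8(1+p\tau)}=\frac{N|\cF|}{8(200\rho+\tau)}.\qedhere
\]
\end{proof}

\section{A better exponent for moderate $s$}\label{sec:sqrt}

Here we return to the incidence graphs of \cite{JLY,PTY}. As in \cite{JLY,ST}, random polynomials supply point sets which meet subspaces in few points. We do not try to avoid degenerate sets of points. Instead we delete the individual edges which they could use.

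\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Put $r=\lfloor\sqrt s\rfloor+1\ge3$, so that $s\ge(r-1)^2>r$. Put $d=r(a+b)$, take $t_0$ from Lemma \ref{lem:BC}, and let $q$ be the largest prime with $2q^r\le n$. Let $f,g:\FF_q^r\to\FF_q^{2r}$ have independent, uniformly random polynomials of degree at most $d$ as their coordinates.

Let $X$ and $Y$ be two copies of a fixed subset of $\FF_q^r$ of size $\lfloor\varepsilon q^r\rfloor$, where $\varepsilon>0$ is a small constant. Join $x\in X$ to $y\in Y$ if $f(x)\cdot g(y)=0$, and call the resulting graph $G_0$. An $s$-subset of $X$ is \emph{degenerate} if its image under $f$ spans a space of dimension less than $r$. Degenerate subsets of $Y$ are defined in the same way using $g$. Form $G$ from $G_0$ by deleting every edge which joins a degenerate set to one of its common neighbours in $G_0$.

Let $\mathcal E$ be the event that $|f^{-1}(\Lambda)|<t_0$ and $|g^{-1}(\Lambda)|<t_0$ for all $r$-dimensional subspaces $\Lambda$ of $\FF_q^{2r}$. If $\mathcal E$ holds, then $G$ is $K_{s,t_0}$-free. Indeed, an $s$-set with a common neighbour in $G$ is not degenerate, so the images of its common neighbours lie in a subspace of dimension $r$.

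By Lemma \ref{lem:indep}, the expected number of $(d+1)$-subsets of $f^{-1}(\Lambda)$ is at most $1$. So $|f^{-1}(\Lambda)|\ge q/2$ with probability $O(q^{-d-1})$, and the same holds for $g$. There are $(1+o(1))q^{r^2}$ choices of $\Lambda$. By Lemma \ref{lem:BC}, the event $\mathcal E$ fails with probability $O(q^{r^2-d-1})$.

Fix $A\subseteq X$ and $B\subseteq Y$ of sizes $a$ and $b$. With probability $(1+o(1))q^{r^2-r(a+b)}$, there is an $r$-dimensional subspace $\Lambda$ such that any $r$ elements of $A$ are mapped by $f$ to a basis of $\Lambda$, and any $r$ elements of $B$ are mapped by $g$ to a basis of $\Lambda^\perp$. Condition on values of $f|_A$ and $g|_B$ for which this happens. Then $A$ is complete to $B$ in $G_0$.

Suppose that an edge from $A$ to $y\in B$ is deleted because of a degenerate set $S\subseteq X$. Then $j=|S\cap A|$ satisfies $1\le j\le r-1$, and $f(S)$ lies in an $(r-1)$-dimensional subspace $\Pi$ of the hyperplane $g(y)^\perp$. Given $y$ and $S\cap A$, there are $O(q^{r(r-1-j)})$ choices for $\Pi$. There are at most $(\varepsilon q^r)^{s-j}$ choices for $S\setminus A$, and by Lemma \ref{lem:indep} each is mapped into $\Pi$ with conditional probability $q^{-(r+1)(s-j)}$. So the expected number of such configurations is
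\[
O\Big(\sum_{j=1}^{r-1}\varepsilon^{s-j}q^{(r-1)(r-j)-s}\Big)=O(\varepsilon),
\]
where the implied constant does not depend on $\varepsilon$. The same bound holds for degenerate subsets of $Y$. Hence, for small $\varepsilon$, no edge between $A$ and $B$ is deleted with conditional probability at least $1/2$.

Summing over $A$ and $B$, the expected number of pairs $(A,B)$ which are complete in $G$ is $\Omega(q^{r^2})$. There are at most $q^{d}$ pairs in all, so the outcomes outside $\mathcal E$ contribute only $O(q^{r^2-1})$. Some outcome in $\mathcal E$ therefore has $\Omega(q^{r^2})=\Omega(n^r)$ copies of $K_{a,b}$.
\end{proof}

\section{$K_{3,5}$-free graphs with many copies of $K_{4,4}$}\label{sec:44}

The constructions for $s=3$ in \cite{JLY,HHW,WYZ} use fields of odd order. We work in characteristic two, where the copies of $K_{4,4}$ can be built from additive cosets.

\begin{proof}[Proof of Theorem \ref{thm:44}]
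The upper bound is \eqref{eq:upper}. For the lower bound, let $q$ be the largest odd power of $2$ with $2q^3\le n$. For $u\in\FF_{q^2}$, write $\bar u=u^q$ and $\Tr u=u+\bar u$. Since $3$ divides $q^2-1$, we can fix a non-cube $\beta\in\FF_{q^2}$. Since $3$ does not divide $q-1$, every element of $\FF_q$ is a cube. Therefore
\begin{equation}\label{eq:noncube}
\Tr(\beta d^3)\ne0\quad\text{for all } d\in\FF_{q^2}^*.
\end{equation}
Define $B(u,w)=\Tr(\beta(u^2w+uw^2))$. This map is symmetric and additive in each variable, and $B(u,u)=0$. Let $G$ be the bipartite graph between two copies of $\FF_{q^2}\times\FF_q$ in which $(u,v)$ is joined to $(w,v')$ if $v+v'=B(u,w)$.

We first show that $G$ is $K_{3,5}$-free. Suppose that three distinct vertices $(u_i,v_i)$ on one side have a common neighbour. Then the $u_i$ are distinct, so $d_1=u_1+u_3$ and $d_2=u_2+u_3$ are distinct and nonzero. A common neighbour is determined by its first coordinate, and these first coordinates lie in a coset of $\{w:B(d_1,w)=B(d_2,w)=0\}$.

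The equation $B(d,w)=0$ says that $(w,\bar w)$ lies on the conic
\[
C_d:\qquad\big(\sqrt{\beta d}\,X+\sqrt{\bar\beta\bar d}\,Y\big)^2+\big(\beta d^2X+\bar\beta\bar d^2Y\big)=0.
\]
The determinant of the two linear forms in brackets has square $\beta\bar\beta d\bar d\Tr(\beta d^3)$. For $d\ne0$ this is nonzero by \eqref{eq:noncube}, so $C_d$ is an absolutely irreducible parabola. The ratio of the coefficients of $X$ and $X^2$ is $d$, so $C_{d_1}\ne C_{d_2}$. By B\'ezout's theorem, there are at most four common neighbours.

Next we find many solutions of the system
\begin{equation}\label{eq:system}
B(d_i,e_j)=0\qquad(i,j\in\{1,2\}).
\end{equation}
Identifying $\FF_{q^2}$ with $\FF_q^2$, this consists of four cubic equations in eight variables over $\FF_q$. The additive map $B(1,\cdot)$ has at least $q$ zeros. Only two of them lie in $\FF_q$, since $B(1,\lambda)=(\lambda+\lambda^2)\Tr\beta$ for $\lambda\in\FF_q$. So there is $\theta\notin\FF_q$ with $B(1,\theta)=0$, and $(d_1,d_2,e_1,e_2)=(1,\theta,1,\theta)$ solves \eqref{eq:system}.

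The derivative of $B(d,\cdot)$ at any point is the linear form $w\mapsto\Tr(\beta d^2w)$. As $1$ and $\theta^2$ are independent over $\FF_q$, the Jacobian with respect to $e_1,e_2$ has rank four at this solution. Apply Lemma \ref{lem:LW} with $h=\det(d_1,d_2)\det(e_1,e_2)$. We obtain $\Omega(q^4)$ pairs of additive subgroups $D=\langle d_1,d_2\rangle$ and $E=\langle e_1,e_2\rangle$ of order four such that $B$ vanishes on $D\times E$.

For each such pair, and for all $u,w\in\FF_{q^2}$ and $v\in\FF_q$, the sets
\[
\{(u+d,\;v+B(d,w)):d\in D\}\quad\text{and}\quad\{(w+e,\;v+B(u,w)+B(u,e)):e\in E\}
\]
form a copy of $K_{4,4}$ in $G$. Each copy arises at most $16$ times. So $G$ has $\Omega(q^9)=\Omega(n^3)$ copies of $K_{4,4}$.
\end{proof}

\section{Concluding remarks}

Conjecture \ref{conj} remains open for every $s\ge4$. We have not optimized the constant $10^{-4}$, but we do not expect our method to bring it close to $1$. A graph attaining \eqref{eq:upper} must have a positive proportion of all $s$-sets lying in a copy of $K_{a,b}$, whereas the pieces in the cliques we count are forced to agree on their overlaps. A natural next step is the following.

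\begin{problem}
Is $\ex(n,K_{a,b},K_{s,t})=\Omega(n^{(1-o(1))s})$ for all $s<a\le b$ and sufficiently large $t$, where the $o(1)$ term depends only on $s$ and tends to zero as $s\to\infty$?
\end{problem}

For $4\le s\le8$ and large $a$ and $b$, our results do not improve on $\Omega(n^3)$. It would already be interesting to find a constant $c>0$ such that $\ex(n,K_{b,b},K_{4,t})=\Omega(n^{3+c})$ for every $b\ge5$ and all sufficiently large $t$.

\end{document}
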